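\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kr}{\operatorname{kr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\se}{\mathsf e}
\newcommand{\sbb}{\mathsf b}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

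\title[Eigenvalue coincidences: equations and syzygies]{Eigenvalue coincidences and $K$-orbits: equations and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations of the variety $\fg(\ge l)$ of complex $n\times n$ matrices having at least $l$ eigenvalues in common with their corner of size $n-1$. Colarusso and Evens indexed its irreducible components by $GL(n-1,\C)$-orbits on the flag variety. We show that the prime ideal of each component is generated by minors of three explicit matrices, and that all intersections of components are reduced. We then compute the graded Betti numbers of every component. The variety $\fg(\ge l)$ is Cohen--Macaulay, but for $l\ge1$ only two of its $l+1$ components are. We also find the prime ideals of all components in the orthogonal case. The main ingredient is an extension property for functions on the strata of the Kalman decomposition.
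\end{abstract}

\maketitle

\section{Introduction}

Let $\fg=\fgl(n,\C)$, $m=n-1$ and $V=\C^m$, and write $x\in\fg$ as
$$
x=\begin{pmatrix}A&v\\ w&z\end{pmatrix},\qquad A\in\fgl(V),\ v\in V,\ w\in V^*,\ z\in\C .
$$
Let $\fg(l)$, respectively $\fg(\ge l)$, be the set where $x$ and $A$ have exactly, respectively at least, $l$ common eigenvalues, with multiplicities. The group $K=GL(n-1,\C)\times GL(1,\C)$ has orbits $Q_{i,j}$, $1\le i\le j\le n$, on the flag variety of $\fg$, and $Q_{i,j}$ has codimension $n-1-(j-i)$. For $Q=K\cdot\fb$, put $Y_Q=\Ad(K)\fb$. Colarusso and Evens \cite[Theorem 1.1]{CE} proved that the irreducible components of $\fg(l)$ are the sets $Y_Q\cap\fg(l)$ with $Q$ of codimension $l$. Their closures $\overline{Y_Q}$ are the components of $\fg(\ge l)$. In this paper, we lift this decomposition from sets to ideals, and we determine the syzygies of all the ideals that occur.

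In more detail, consider the $m\times m$ matrices
$$
C=(v,Av,\dots,A^{m-1}v),\qquad O=\begin{pmatrix}w\\ \vdots\\ wA^{m-1}\end{pmatrix},\qquad H=OC=(wA^{a+b}v)_{0\le a,b<m}.
$$
Let $I_s$, $I'_s$ and $J_s$ be the ideals generated by the $s\times s$ minors of $C$, $O$ and $H$. They are the unit ideal for $s=0$ and are zero for $s>m$.

\begin{thm}\label{thm:main}
For $1\le i\le j\le n$, the prime ideal of $\overline{Y_{Q_{i,j}}}$ in $\C[\fg]$ is
$$
P_{i,j}=I_j+I'_{n-i+1}+J_{j-i+1}.
$$
The ideal of $\fg(\ge l)$ is $J_{n-l}$, and its prime decomposition is
\begin{equation}\label{eq:main}
J_{n-l}=\bigcap_{j-i=n-1-l}P_{i,j}.
\end{equation}
Every ideal obtained from the $P_{i,j}$ by taking sums and intersections is radical.
\end{thm}

By contrast, the natural equations for the locus where $x$ and $A$ are both nilpotent do not generate a radical ideal when $n\ge3$ \cite[Section 3]{CE}.

To prove the theorem, we partition $\fg$ according to the ranks of $C$, $O$ and $H$. Each piece is covered by a complete intersection in a vector bundle over a partial flag variety, and the ranks drop along a reduced Cartier divisor. A vanishing theorem of Broer \cite{Br} then lets us correct a function by explicit minors, one piece at a time. In Theorem \ref{thm:betti}, we go on to compute every term of the minimal graded free resolution of $P_{i,j}$, together with its $GL(V)$-action. This has the following consequence.

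\begin{cor}\label{cor:cm}
The variety $\fg(\ge l)$ is Cohen--Macaulay. Its component $\overline{Y_{Q_{i,j}}}$ is Cohen--Macaulay if and only if $i=1$ or $j=n$. In all other cases, $\C[\fg]/P_{i,j}$ has depth $n^2-l-1$, one less than its dimension, and $P_{i,j}$ has
$$
\binom{n-1}{j}+\binom{n-1}{n-i+1}+\binom{n-1}{n-l}
$$
minimal generators.
\end{cor}

Colarusso and Evens extended their set-theoretic theorem to $\fso(n,\C)$ in \cite{CEso}. Theorem \ref{thm:so} gives the prime ideals of all components in that case. It also gives their Betti numbers, except for the two components of the smallest coincidence variety when $n$ is odd. We do not determine the Betti numbers of those two.

The closest earlier work on equations concerns the Kalman varieties of Ottaviani and Sturmfels \cite{OS}, which consist of matrices with an invariant subspace of dimension $s$ inside a fixed subspace. The components with $j=n$ are Kalman varieties of a hyperplane, and those with $i=1$ are their transposes. Sam \cite{Sam} and Huang \cite{Hu} studied Kalman varieties by the Kempf--Lascoux--Weyman method \cite{We}, and Huang proved that minors generate the prime ideal when $s=1$. We borrow their idea of handling a non-normal variety together with all the smaller rank loci. Our main concern is the components with $1<i\le j<n$, where the three rank conditions interact. The partition we use is Kalman's decomposition of a linear system \cite{Ka}. The Cohen--Macaulay property of the whole variety $\fg(\ge l)$ is closely related, through the flatness theorem of \cite{CE}, to that of the multiple-point schemes of Kleiman, Lipman and Ulrich \cite{KLU}.

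\section{Preliminaries}

We translate $K$-orbits into rank conditions and collect the cohomology computations we need. The entry $z$ plays no role, so we drop it. Thus $x=(A,v,w)$, and we work in the rings
$$
R=\C[\fgl(V)\times V\times V^*]\supset S=\C[\fgl(V)].
$$

\subsection{$K$-orbits and rank conditions}

The \emph{type} of $x$ is $(\rk C,\rk O,\rk H)$. The subspaces $U=\operatorname{im}C=\C[A]v$ and $N=\ker O$ are $A$-stable, and $\rk H=\dim U/(U\cap N)$. If $x$ has type $\sigma=(p,q,r)$, the successive quotients of the flag
\begin{equation}\label{eq:kalman}
0\subset U\cap N\subset U\subset U+N\subset V
\end{equation}
have dimensions
$$
d(\sigma)=(p-r,\ r,\ m-p-q+r,\ q-r).
$$
Let $\cT$ be the set of integer triples $\sigma$ for which these four numbers are nonnegative, ordered componentwise. Let $X_\sigma$ be the set of points of type $\sigma$.

\begin{lem}\label{lem:rank}
\begin{enumerate}
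\item $x\in\fg(l)$ if and only if $\rk H=m-l$.
\item $\overline{Y_{Q_{i,j}}}$ is the set of points of type at most $(j-1,\,n-i,\,j-i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\det(y-x)/\det(y-A)=y-z-\sum_{a\ge0}(wA^av)\,y^{-a-1}$. By Kronecker's theorem on Hankel matrices, the denominator of this fraction in lowest terms has degree $\rk(wA^{a+b}v)_{a,b\ge0}$. This rank equals $\rk H$ by the Cayley--Hamilton theorem, which gives (1).

By \cite[Section 2.3]{CE}, $\overline{Y_{Q_{i,j}}}=\Ad(K)\fp_{i,j}$. Here $\fp_{i,j}$ is the stabilizer of the partial flag obtained by adding successively $e_1,\dots,e_{i-1}$, then the block $\{e_i,\dots,e_{j-1},e_n\}$, and then $e_j,\dots,e_{n-1}$. So $x$ lies in this set exactly when there are $A$-stable subspaces $U_1\subset U_2\subset V$ of dimensions $i-1$ and $j-1$ with $w(U_1)=0$ and $v\in U_2$. These conditions say that $U_1\subset N$ and $U\subset U_2$, and they imply the rank inequalities.

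Conversely, assume the rank inequalities. Since $\dim N\ge i-1$, there is an $A$-stable $U_1\subset N$ of dimension $i-1$ that is contained in $U\cap N$ or contains it. Then $\dim(U+U_1)$ is $\rk C$ or $\rk H+i-1$, so it is at most $j-1$. Enlarge $U+U_1$ to an $A$-stable $U_2$ of dimension $j-1$.
\end{proof}

For an $a\times a$ matrix $M$ and a column vector $u$, put $\kr(M,u)=\det(u,Mu,\dots,M^{a-1}u)$. We use the same notation for the transposed expression when $u$ is a row vector. For $a=0$ it equals $1$.

\begin{lem}\label{lem:kr}
For $a\ge1$, the polynomial $\kr$ is irreducible. At a general zero, $M$ has distinct eigenvalues and exactly one coordinate of $u$ in an eigenbasis vanishes.
\end{lem}

\begin{proof}
The zeros are the pairs for which $u$ lies in an $M$-stable hyperplane. They form the image of a vector bundle over a projective space, hence an irreducible set. Both claims now follow from the formula $\kr(M,u)=\prod_iu_i\prod_{i<j}(\lambda_j-\lambda_i)$ for $M=\operatorname{diag}(\lambda_i)$.
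\end{proof}

\subsection{Partial Grothendieck resolutions}

We call a sheaf \emph{acyclic} if it has no higher cohomology. A finite left resolution by acyclic sheaves remains a resolution after taking global sections.

Let $G$ be a connected reductive complex group, with a Borel subgroup $B$ and a parabolic subgroup $P\supset B$. Put $\tg_P=G\times_P\fp$. We pull homogeneous bundles back from $G/P$ to $\tg_P$. Weights are normalized so that the line bundle $\cL(\lambda)$ on $G/B$ has sections when $\lambda$ is dominant. Broer's theorem \cite[Theorem 2.4]{Br} says that $\cL(\lambda)$ is acyclic on $T^*(G/B)$ if
\begin{equation}\label{eq:broer}
\langle\lambda,\alpha^\vee\rangle\ge-1\quad\text{for all positive roots }\alpha .
\end{equation}
Part (2) of the next lemma is a variant of the generation theorem of the same paper.

\begin{lem}\label{lem:broer}
\begin{enumerate}
\item A homogeneous bundle whose weights all satisfy \eqref{eq:broer} is acyclic on $\tg_P$.
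\item Let $\cL$ be a line bundle on $G/P$ whose weight is a sum of dominant minuscule weights. Then $H^0(\tg_P,\cL)$ is spanned by products $F\psi\xi$, where $F$ is a polynomial on $\operatorname{Lie}G$, $\psi$ is an invariant polynomial on the Levi quotient of $\fp$, and $\xi\in H^0(G/P,\cL)$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $P=B$. The coordinates $y_a$ of the projection from $\tg_B$ to the Cartan subalgebra form a regular sequence with zero scheme $T^*(G/B)$. They have degree one, and all cohomology groups are nonnegatively graded. Broer's theorem and the graded Nakayama lemma, applied to one $y_a$ at a time, give (1) for line bundles, and hence for all bundles. They also show that $H^0(\tg_B,\cO)$ is generated by $\C[\operatorname{Lie}G]$ and the $y_a$, because functions on $T^*(G/B)$ come from the nilpotent cone, which is normal \cite{Ko}.

Let $\lambda$ be dominant and let $\omega$ be dominant minuscule. The kernel of $H^0(G/B,\cL(\omega))\otimes\cL(\lambda)\to\cL(\lambda+\omega)$ has weights $\lambda+\nu$ with $\nu$ conjugate to $\omega$, and these satisfy \eqref{eq:broer}. So this map is surjective on sections over $\tg_B$, and (2) follows by induction.

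In general, $\pi:\tg_B\to\tg_P$ is a proper, generically finite surjection of smooth varieties. The trace makes $\cO$ a direct summand of $R\pi_*\cO$, which gives (1). For (2), pull a section back to $\tg_B$ and average the resulting expression over the general fibre of $\pi$. This replaces each polynomial in the $y_a$ by its average over the Weyl group of the Levi factor.
\end{proof}

\begin{nota}
For a sequence $d=(d_1,\dots,d_s)$ of nonnegative integers with sum $m$, let $\tg_d$ be the variety of pairs $(A,U_\bullet)$, where $0=U_0\subset\dots\subset U_s=V$ is an $A$-stable flag and $V_a:=U_a/U_{a-1}$ has dimension $d_a$. We regard the $V_a$ as vector bundles and write $A_a$ for the operator induced on $V_a$.

If $M$ is a graded module and $\phi=\sum c_at^a\in\mathbb N[t]$, then $\phi M$ means $\bigoplus_aM(-a)^{\oplus c_a}$. We write $\gb ab$ for the Gaussian binomial coefficient in $t$. It is zero unless $0\le b\le a$.
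\end{nota}

\begin{lem}\label{lem:grass}
On $\tg_{(a,b)}$, the bundles $\cO$, $\det V_1^*$ and $\det V_2^*$ are acyclic. Their modules of sections are, $GL(V)$-equivariantly,
$$
\gb{a+b}{a}S,\qquad \Lambda^aV^*\otimes S,\qquad t^{ab}\Lambda^bV^*\otimes S .
$$
\end{lem}

\begin{proof}
The Koszul complex of $\tg_{(a,b)}\subset\operatorname{Gr}(a,V)\times\fgl(V)$ has terms $t^k\Omega^k$, where $\Omega^k$ is the bundle of $k$-forms on the Grassmannian. The group $H^j(\Omega^k)$ vanishes for $j\ne k$, and $\bigoplus_kt^kH^k(\Omega^k)$ is a trivial representation with Poincar\'e polynomial $\gb{a+b}a$.

For $k>0$, the bundle $\Omega^k\otimes\det V_1^*$ has no cohomology (see also \cite{Sn}). Indeed, its irreducible summands have weights $(1-\mu_a,\dots,1-\mu_1,\mu'_1,\dots,\mu'_b)$ for partitions $\mu$ of $k$. A box of $\mu$ with hook length one produces a repetition in Bott's algorithm. For $k=0$, the cohomology is $H^0=\Lambda^aV^*$. By Serre duality, the only nonzero group $H^j(\Omega^k\otimes\det V_2^*)$ has $j=k=ab$ and equals $\Lambda^bV^*$. In all three cases the hypercohomology spectral sequence is concentrated in total degree zero, and the lemma follows.
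\end{proof}

A map $\tg_{d'}\to\tg_d$ that forgets one subspace is, locally on the flag variety, a flat base change of a map $\tg_{(a,b)}\to\fgl(a+b,\C)$. So Lemma \ref{lem:grass} also computes direct images along such maps.

\begin{lem}\label{lem:free}
Let $a+b+s+c=m$. On $\tg_{(a+b,s+c)}$, the bundle $\Lambda^aV_1^*\otimes\Lambda^sV_2^*$ is acyclic, with module of sections
$$
t^{bs}\gb{a+s}{a}\gb{b+c}{b}\Lambda^{a+s}V^*\otimes S .
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:grass} and the projection formula, its cohomology is
\begin{align*}
H^\bullet(\tg_{(a,b,s,c)},\det V_1^*\otimes\det V_3^*)
&=t^{bs}H^\bullet(\tg_{(a,b+s,c)},\det V_1^*\otimes\Lambda^sV_2^*)\\
&=t^{bs}H^\bullet(\tg_{(a,s,b,c)},\det V_1^*\otimes\det V_2^*)\\
&=t^{bs}\gb{a+s}a\gb{b+c}bH^\bullet(\tg_{(a+s,b+c)},\det V_1^*).
\end{align*}
Now apply Lemma \ref{lem:grass} once more.
\end{proof}

\subsection{The complete intersections $W_\sigma$}\label{ss:W}

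Fix $\sigma=(p,q,r)\in\cT$, and put $d=d(\sigma)$. Let $E\subset\tg_d\times V\times V^*$ be the subbundle defined by $v\in U_2$ and $w(U_1)=0$. Let $f$ be the characteristic polynomial of $A_2$, which has degree $r$. On $E$ we have
$$
v':=f(A)v\in V_1,\qquad w':=wf(A)\in(V/U_2)^* .
$$
Let $W_\sigma\subset E$ be the zero scheme of the section $\eta=w'|_{V_3}$ of $V_3^*$. On $W_\sigma$ we have $w'\in V_4^*$. Put $\Delta=\det(wA^{a+b}v)_{0\le a,b<r}$, and consider the section
\begin{equation}\label{eq:delta}
\delta=\Delta\cdot(v'\wedge Av'\wedge\dots\wedge A^{d_1-1}v')\otimes(w'\wedge w'A\wedge\dots\wedge w'A^{d_4-1})
\end{equation}
of the line bundle $\det V_1\otimes\det V_4^*$ on $W_\sigma$.

\begin{lem}\label{lem:types}
Every point of $W_\sigma$ has type at most $\sigma$. Every $x\in X_\sigma$ lifts to $W_\sigma$ by means of the flag \eqref{eq:kalman}. The zeros of $\delta$ have type strictly less than $\sigma$.
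\end{lem}

\begin{proof}
On $W_\sigma$ we have $U\subset U_2$ and $U_1\subset N$, so $\rk C\le p$ and $\rk H\le r$. The covectors $wA^a$ lie in the span of $w,\dots,wA^{r-1}$ and $V_4^*$, so $\rk O\le q$. For the flag \eqref{eq:kalman}, we have $f(A)(U+N)\subset N$, so $\eta=0$.

Suppose a point of $W_\sigma$ has type $\sigma$. Then $v,\dots,A^{p-1}v$ are independent, and so are $w,\dots,wA^{q-1}$. Hence both wedge products in \eqref{eq:delta} are nonzero. The sequence $wA^av$ satisfies the recurrence of order $r$ given by $f$, so $\rk H=r$ forces $\Delta\ne0$.
\end{proof}

\begin{prop}\label{prop:reduced}
The section $\eta$ is regular, and the zero scheme $D\subset W_\sigma$ of $\delta$ is a reduced Cartier divisor, possibly empty.
\end{prop}

\begin{proof}
By homogeneity we may fix the flag and split it. The fibre $E_0$ of $E$ is a vector space whose coordinates are the blocks $A_a$, the blocks $A_{ab}$ with $a<b$, and the components of $v=v_1+v_2$ and $w=w_2+w_3+w_4$. Write $w'=\eta+w'_4$. Then
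$$
\Delta=\kr(A_2,v_2)\kr(A_2,w_2),\qquad \delta=\Delta\delta',\qquad\delta'=\kr(A_1,v')\kr(A_4,w_4').
$$
Define monic polynomials $g_a$ of degree $r-1-a$ by $(f(y)-f(y'))/(y-y')=\sum_{a<r}g_a(y)y'^a$. Let $\bar A$ be the operator on $V/U_2$, and let $\bar B=(A_{23},A_{24})$. Then
\begin{equation}\label{eq:blocks}
\begin{split}
v'&=f(A_1)v_1+\sum_aA_1^aA_{12}\,g_a(A_2)v_2,\\
w'&=(w_3+w_4)f(\bar A)+\sum_aw_2\,g_a(A_2)\bar B\bar A^a .
\end{split}
\end{equation}

We first claim that the map $(A_2,v_2,w_2,\eta)$ from $E_0$ to affine space is flat. Its components are homogeneous of positive degree, so it suffices to check that its zero fibre has the expected codimension. This amounts to showing that the pairs $(A_3,w_3)$ with $w_3A_3^r=0$ form a set of dimension $d_3^2$. Let $e$ be minimal with $w_3A_3^e=0$. The independent covectors $w_3,\dots,w_3A_3^{e-1}$ depend on $ed_3$ parameters, and they leave $d_3^2-ed_3$ parameters for $A_3$. This proves the claim. In particular, $\eta$ is regular.

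Next consider the open set $\Delta\ne0$. There the $g_a(A_2)v_2$ form a basis of $V_2$, and the $w_2g_a(A_2)$ form a basis of $V_2^*$. By \eqref{eq:blocks}, the affine-linear map $(A_{12},\bar B)\mapsto(v',w')$ is surjective when the other coordinates are fixed. (If $r=0$, then $v'=v$ and $w'=w$, and we vary these instead.) Hence $(A_1,v',A_4,w')$ is a smooth map on this open set. By Lemma \ref{lem:kr}, $D$ is reduced there, of pure codimension $d_3+1$ in $E_0$.

Now let $D_0\subset E_0$ be the scheme $\eta=\Delta=0$. By the claim, it has pure codimension $d_3+1$, and it is flat over the hypersurface $\Delta=0$ in the space of triples $(A_2,v_2,w_2)$. This hypersurface is reduced by Lemma \ref{lem:kr}. At a general point of any of its components, we may take $A_2=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ with distinct $\lambda_a$, and at most one coordinate $w_{2,a}$ vanishes. If $b_a$ denotes the $a$-th row of $A_{23}$ and $f_a=f/(y-\lambda_a)$, then
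$$
\eta=w_3f(A_3)+\sum_aw_{2,a}\,b_af_a(A_3).
$$
The greatest common divisor $g$ of $f$ and the $w_{2,a}f_a$ is $1$ or some $y-\lambda_a$. Factoring it out gives $\eta=u\,g(A_3)$, where $(w_3,A_{23})\mapsto u$ is a linear surjection for every $A_3$. If $g=1$, the fibre of $D_0$ is therefore smooth. Otherwise it is smooth over the scheme $\{(u,M):uM=0\}$, where $M=A_3-\lambda_a$. The $d_3$ equations $uM=0$ have independent differentials outside the set $u=0$, $\det M=0$, which has codimension $d_3+1$. So they define a reduced complete intersection. Thus the general fibres of $D_0$ are reduced, and $D_0$ is generically reduced.

The equations of $D_0$ do not involve $A_1,v_1,A_4,w_4$. Choose $A_1$ and $A_4$ regular, with $f(A_1)$ and $f(A_4)$ invertible. By \eqref{eq:blocks}, varying $v_1$ and $w_4$ then makes $v'$ and $w_4'$ arbitrary. So $\delta'$ does not vanish identically on any component of $D_0$, and $D=D_0$ near the generic points of $D_0$.

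We have shown that $D$ is generically reduced of pure codimension $d_3+1$. Since it is cut out by $d_3+1$ equations, it is a reduced complete intersection.
\end{proof}

\section{The ideals of the varieties $\overline{Y_Q}$}

In this section we prove Theorem \ref{thm:main}. Fix $\sigma=(p,q,r)\in\cT$. Contraction in $r$ indices is the linear map
$$
\kappa:\Lambda^pV\otimes\Lambda^qV^*\to\Lambda^{p-r}V\otimes\Lambda^{q-r}V^*
$$
that sends $(u_1\wedge\dots\wedge u_p)\otimes(\phi_1\wedge\dots\wedge\phi_q)$ to
\begin{equation}\label{eq:kappa}
\sum_{|M|=|M'|=r}\pm\det(\phi_b(u_a))_{a\in M,\,b\in M'}\ \Big(\bigwedge_{a\notin M}u_a\Big)\otimes\Big(\bigwedge_{b\notin M'}\phi_b\Big).
\end{equation}
The signs are those of the corresponding shuffles. For $\mathbf a\in\mathbb N^p$, put
$$
\kappa_{\mathbf a}=\kappa\big((A^{a_1}v\wedge\dots\wedge A^{a_p}v)\otimes(w\wedge wA\wedge\dots\wedge wA^{q-1})\big).
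$$
Let $\fa_\sigma\subset R$ be the ideal generated by the coordinates of all the $\kappa_{\mathbf a}$. The linearity of $\kappa$, Equation \eqref{eq:kappa} and the Cayley--Hamilton theorem give
\begin{equation}\label{eq:contain}
\fa_\sigma\subset I_p\cap I'_q\cap J_r .
\end{equation}

\begin{prop}\label{prop:extend}
If $F\in R$ vanishes on $X_\tau$ for all $\tau<\sigma$, then $F$ agrees on $X_\sigma$ with an element of $\fa_\sigma$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{ss:W}, and put $\cL=\det V_1^*\otimes\det V_4$. By Lemma \ref{lem:types}, the pullback of $F$ to $W_\sigma$ vanishes at the points of $D$. By Proposition \ref{prop:reduced}, it equals $\delta\varphi$ for some $\varphi\in H^0(W_\sigma,\cL)$.

We claim that $\varphi$ extends to $\tg_d\times V\times V^*$. We use the Koszul complexes of $W_\sigma$ in $E$ and of $E$ in $\tg_d\times V\times V^*$. They reduce the claim to the acyclicity on $\tg_d$ of all the bundles
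$$
\cL\otimes\Lambda^cV_3\otimes\Lambda^{s}V_1\otimes\Lambda^{s'}(V/U_2)^* .
$$
Each of these is filtered by bundles of the form
$$
\Lambda^aV_1^*\otimes\Lambda^bV_3^*\otimes\Lambda^cV_3\otimes\Lambda^eV_4 .
$$
Refine the flag by an $A_3$-stable subspace $V_3'\subset V_3$ of dimension $b$. By Lemma \ref{lem:grass}, replacing $\Lambda^bV_3^*$ by $\det(V_3')^*$ on the refined variety does not change the cohomology. Every weight of the new bundle has its first $p+b$ entries in $\{0,1\}$ and its remaining entries in $\{0,-1\}$. Such a weight satisfies \eqref{eq:broer}, so Lemma \ref{lem:broer}(1) proves the claim.

By the Borel--Weil theorem, the sections of $\cL$ on the flag variety come from $\Lambda^{d_1}V^*\otimes\Lambda^{d_4}V$. So by Lemma \ref{lem:broer}(2), the pullback of $F$ is an $R$-linear combination of functions
\begin{equation}\label{eq:terms}
\psi\cdot\langle\xi,\delta\rangle,\qquad\xi\in\Lambda^{d_1}V^*\otimes\Lambda^{d_4}V,
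\end{equation}
where $\psi$ is a polynomial in the traces $\tr(A_a^k)$. We restrict these functions to $X_\sigma$, using the flag \eqref{eq:kalman}.

Let $\mathbf a_0=(0,1,\dots,p-1)$. In the definition of $\kappa_{\mathbf a_0}$, we may replace $A^{r+k}v$ by $A^kv'$ and $wA^{r+k}$ by $w'A^k$ for $k\ge0$, because $f$ is monic. All the covectors kill the $A^kv'$, and the $w'A^k$ kill all the vectors. So only one term of \eqref{eq:kappa} survives, and $\kappa_{\mathbf a_0}=\pm\delta$ on $X_\sigma$. By \eqref{eq:terms}, it remains to show that the space $\fa_\sigma|_{X_\sigma}$ is stable under multiplication by each $\tr(A_a^k)$.

On $X_\sigma$, the space $\Lambda^pU$ is a line. So every $\kappa_{\mathbf a}$ is proportional to $\delta$ and lies in $\det V_1\otimes\det V_4^*$. Multiplying it by $\tr(A_1^k)$ is therefore the same as letting $A^k$ act as a derivation on $\Lambda^{d_1}V$. The matrix of this operator has entries in $S$, so $\tr(A_1^k)$ preserves $\fa_\sigma|_{X_\sigma}$. The same argument applies to $\tr(A_4^k)$. Letting $A^k$ act as a derivation on $\Lambda^pU$ gives
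$$
\big(\tr(A_1^k)+\tr(A_2^k)\big)\kappa_{\mathbf a}=\sum_{s=1}^p\kappa_{(a_1,\dots,a_s+k,\dots,a_p)},
$$
which handles $\tr(A_2^k)$. Finally, the sum of the four traces is $\tr(A^k)\in S$, which handles $\tr(A_3^k)$.
\end{proof}

A subset $\Sigma\subset\cT$ is a \emph{lower set} if it contains every element of $\cT$ that is smaller than one of its members. Put $X_\Sigma=\bigcup_{\tau\in\Sigma}X_\tau$.

\begin{thm}\label{thm:lower}
For every lower set $\Sigma$, the ideal of $X_\Sigma$ is $\sum_{\sigma\notin\Sigma}\fa_\sigma$. Every ideal obtained from the $I_s$, $I'_s$ and $J_s$ by taking sums and intersections is radical.
\end{thm}

\begin{proof}
By \eqref{eq:contain}, $\fa_\sigma$ vanishes on $X_\tau$ unless $\tau\ge\sigma$. So $\fa_\sigma$ vanishes on $X_\Sigma$ when $\sigma\notin\Sigma$. We prove the other inclusion by descending induction on $\Sigma$. The case $\Sigma=\cT$ is trivial. Otherwise, let $\sigma$ be minimal in $\cT\setminus\Sigma$, and let $F$ vanish on $X_\Sigma$. Proposition \ref{prop:extend} gives $F'\in\fa_\sigma$ such that $F-F'$ vanishes on $X_{\Sigma\cup\{\sigma\}}$, and the induction hypothesis applies to $F-F'$.

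The formula shows that the ideals of $X_\Sigma$ and $X_{\Sigma'}$ add up to the ideal of $X_{\Sigma\cap\Sigma'}$. Their intersection is the ideal of $X_{\Sigma\cup\Sigma'}$. So these radical ideals form a family closed under both operations. For $\Sigma=\{(p,q,r):p<s\}$, the ideal of $X_\Sigma$ contains $I_s$, and by \eqref{eq:contain} it is contained in $I_s$. Thus $I_s$ belongs to the family, and likewise so do $I_s'$ and $J_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the ideals in the statement are radical by Theorem \ref{thm:lower}. By Lemma \ref{lem:rank}, the zero set of $P_{i,j}$ is the irreducible variety $\overline{Y_{Q_{i,j}}}$, and that of $J_{n-l}$ is $\fg(\ge l)$. Equation \eqref{eq:main} now follows from the decomposition of $\fg(\ge l)$ in \cite{CE}.
\end{proof}

\section{Free resolutions}

The ring $R$ is graded by total degree, which we record by $t$. It is also bigraded by the degrees in $v$ and $w$. For a module $M$ with these gradings, let $T_h(M)^{\alpha,\beta}$ be the part of $\Tor^R_h(M,\C)$ of bidegree $(\alpha,\beta)$. The $h$-th term of the minimal free resolution of $M$ is $\bigoplus_{\alpha,\beta}T_h(M)^{\alpha,\beta}\otimes R$.

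\begin{nota}
Fix $r$ with $0\le r\le m$. Put $\bar\beta=\max(\beta-r,0)$ and
\begin{gather*}
\se(0,a)=1,\qquad \se(\gamma,a)=t^{\gamma+\binom{a+1}2}\gb{\gamma-1}{a}\quad(\gamma\ge1),\\
\sbb(\gamma,\beta)=t^{\binom{\beta+1}2+\beta\gamma}\gb{m-\gamma}{\beta}\,\se(\beta,r).
\end{gather*}
Thus $\sbb(\gamma,\beta)=0$ for $1\le\beta\le r$. Throughout this section, $\gamma=\alpha-\beta$.
\end{nota}

\begin{thm}\label{thm:betti}
Let $(p,q,r)=(j-1,n-i,j-i)$ and $M=R/P_{i,j}$. As graded $GL(V)$-modules,
\begin{align*}
T_{\alpha-p+\bar\beta}(M)^{\alpha,\beta}&=\se(\gamma,p-\beta)\,\sbb(\gamma,\beta)\,\Lambda^\gamma V^*&&(0\le\beta\le p<\alpha\le m),\\
T_{\alpha-q+\bar\beta}(M)^{\beta,\alpha}&=\se(\gamma,q-\beta)\,\sbb(\gamma,\beta)\,\Lambda^\gamma V&&(0\le\beta\le q<\alpha\le m),\\
T_{\bar\beta}(M)^{\beta,\beta}&=\sbb(0,\beta)\,\C&&(0\le\beta\le\min(p,q)),\\
T_{\bar\beta+1}(M)^{\beta,\beta}&=\sbb(0,\beta)\,\C&&(\max(p,q)<\beta\le m).
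\end{align*}
All other groups $T_h(M)^{\alpha,\beta}$ vanish.
\end{thm}

The proof uses two auxiliary families of modules. For $0\le k\le m$, put
$$
N_k=(I_k+J_{r+1})/(I_{k+1}+J_{r+1}),\qquad R_k=R/(I_{k+1}+J_{r+1}).
$$

\begin{prop}\label{prop:aux}
Let $0\le k,p,r\le m$.
\begin{enumerate}
\item The groups $T_h(N_k)^{\alpha,\beta}$ vanish except for
$$
T_{\alpha-k+\bar\beta}(N_k)^{\alpha,\beta}=t^{\binom{k-\beta}2+\gamma}\gb{\gamma}{k-\beta}\sbb(\gamma,\beta)\,\Lambda^\gamma V^*\qquad(0\le\beta\le k\le\alpha\le m).
$$
\item The groups $T_h(R_p)^{\alpha,\beta}$ vanish except for
\begin{align*}
T_{\alpha-p+\bar\beta}(R_p)^{\alpha,\beta}&=\se(\gamma,p-\beta)\,\sbb(\gamma,\beta)\,\Lambda^\gamma V^*&&(0\le\beta\le p<\alpha\le m),\\
T_{\bar\beta}(R_p)^{\beta,\beta}&=\sbb(0,\beta)\,\C&&(0\le\beta\le p).
\end{align*}
For $\beta\le p$, the map $R/J_{r+1}\to R_p$ induces isomorphisms on $\Tor$ in bidegree $(\beta,\beta)$.
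\end{enumerate}
\end{prop}

\begin{proof}
We first show that (1), for given $m$ and $r$, implies (2) for the same $m$ and $r$. The module $R_p$ is filtered by the $N_k$ with $k\le p$. The kernel $L$ of $R_m=R/J_{r+1}\to R_p$ is filtered by the $N_k$ with $k>p$. Only $N_\beta$ contributes to bidegree $(\beta,\beta)$, which gives the statements about these bidegrees. No $N_k$ contributes when $\alpha<\beta$. Transposition of $x$ preserves $J_{r+1}$ and exchanges the two degrees, so $T_h(R_m)^{\alpha,\beta}=0$ whenever $\alpha\ne\beta$.

For $\alpha>\beta$, we conclude that $T_h(R_p)^{\alpha,\beta}\cong T_{h-1}(L)^{\alpha,\beta}$. If this group is nonzero, the filtration of $R_p$ gives $\beta\le p$ and $h\ge\alpha-p+\bar\beta$. The filtration of $L$ gives $p<\alpha\le m$ and $h\le\alpha-p+\bar\beta$. So only one value of $h$ occurs, and the group is determined by the Euler characteristic of the $\Tor$ groups of $N_\beta,\dots,N_p$. The formula in (2) now follows from the identity
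$$
\sum_{s=0}^{a}(-1)^{a-s}t^{\binom s2}\gb\gamma s=t^{\binom{a+1}2}\gb{\gamma-1}a
$$
with $a=p-\beta$. This identity follows by induction from $\gb\gamma a=\gb{\gamma-1}{a-1}+t^a\gb{\gamma-1}a$.

We now prove (1), first for $r=m$ in all dimensions $m$, and then in general. Let $Z\subset\tg_{(k,m-k)}\times V\times V^*$ be the subscheme defined by $v\in V_1$ and by the ideal $I'_{r+1}$ of the pair $(A_1,w|_{V_1})$. The first condition has a Koszul resolution with terms $t^s\Lambda^sV_2^*$. The second has an equivariant resolution with terms
\begin{equation}\label{eq:onesided}
\se(\beta,r)\Lambda^\beta V_1\quad(0\le\beta\le k),
\end{equation}
of $w$-degree $\beta$ and homological degree $\bar\beta$. Indeed, if $r\ge k$, and in particular if $r=m$, the second condition is empty and only $\beta=0$ occurs. If $r<k$, then \eqref{eq:onesided} is the transpose of (2) with $(k,r,k)$ in place of $(m,p,r)$, which belongs to the case treated first.

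Locally on the Grassmannian, the two conditions involve disjoint sets of linear coordinates. Hence $Z$ is integral, by Theorem \ref{thm:main} with $k+1$ in place of $n$ and $j=k+1$. For the same reason, the tensor product of the two resolutions resolves $\cO_Z$. After twisting by $\det V_1^*$, its terms are
$$
t^s\se(\beta,r)\,\Lambda^{k-\beta}V_1^*\otimes\Lambda^sV_2^*,
$$
in homological degree $s+\bar\beta$. By Lemma \ref{lem:free}, they are acyclic and their sections are free $R$-modules. We obtain a free resolution of $H^0(Z,\det V_1^*)$ that begins with $\Lambda^kV^*\otimes R$. It is minimal, because generators of a given bidegree occur in only one homological degree.

The section $\theta=v\wedge\dots\wedge A^{k-1}v$ of $\det V_1$ is nonzero on $Z$. The image of $I_k$ in $H^0(Z,\cO)$ is contained in $\theta H^0(Z,\det V_1^*)$, by the Cayley--Hamilton theorem for $A_1$. The two are equal because $\Lambda^kV^*$ generates $H^0(Z,\det V_1^*)$. Points of $Z$ satisfy $\rk C\le k$ and $\rk H\le r$, and every $x$ with $\rk C=k$ and $\rk H\le r$ lifts to $Z$. So an element of $I_k$ vanishes on $Z$ exactly when it vanishes on the zero set of $I_{k+1}+J_{r+1}$. This ideal is radical by Theorem \ref{thm:lower}. Therefore
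$$
N_k\cong\theta\,H^0(Z,\det V_1^*).
$$
The section $\theta$ has total degree $\binom{k+1}2$ and bidegree $(k,0)$. With $\alpha=k+s$, Lemma \ref{lem:free} gives
$$
T_{s+\bar\beta}(N_k)^{\alpha,\beta}=t^{\binom{k+1}2+s+s\beta}\,\se(\beta,r)\gb\gamma{k-\beta}\gb{m-\gamma}\beta\Lambda^\gamma V^* .
$$
This is (1), since $\binom{k+1}2+s+s\beta=\binom{k-\beta}2+\gamma+\binom{\beta+1}2+\beta\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Put $R'_q=R/(I'_{q+1}+J_{r+1})$. Its $\Tor$ groups are obtained from those of $R_q$ by exchanging the two degrees and exchanging $V$ with $V^*$. If $\rk H\le r$, then $\rk C+\rk O\le m+r=p+q$, so $\rk C\le p$ or $\rk O\le q$. By Theorem \ref{thm:lower}, the ideals $I_{p+1}+J_{r+1}$ and $I'_{q+1}+J_{r+1}$ therefore intersect in $J_{r+1}$. This gives an exact sequence
$$
0\to R/J_{r+1}\to R_p\oplus R'_q\to M\to0 .
$$
In bidegrees with unequal entries, $R/J_{r+1}$ has no $\Tor$, and we obtain the first two formulas. In bidegree $(\beta,\beta)$, the only group for $R/J_{r+1}$ is $T=\sbb(0,\beta)\C$, in homological degree $\bar\beta$. By Proposition \ref{prop:aux}(2), the first map induces the diagonal $T\to T\oplus T$ if $\beta\le\min(p,q)$. It induces an isomorphism if $\min(p,q)<\beta\le\max(p,q)$, and the map $T\to0$ if $\beta>\max(p,q)$. The long exact sequence gives the remaining assertions.
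\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cm}]
All components of $\fg(\ge l)$ have codimension $l=m-r$ \cite{CE}. By Proposition \ref{prop:aux}(2) with $p=m$, the projective dimension of $R/J_{r+1}$ is $m-r$. In Theorem \ref{thm:betti}, the first three families lie in homological degrees at most $m-r$. The fourth family is nonempty exactly when $p,q<m$, that is, when $j<n$ and $i>1$. It then reaches degree $m-r+1$. The Auslander--Buchsbaum formula gives the statements about depth. When $p,q<m$, we have $p,q>r$, and $\Tor_1$ lies in bidegrees $(p+1,0)$, $(0,q+1)$ and $(r+1,r+1)$. Its dimensions there are $\binom m{p+1}$, $\binom m{q+1}$ and $\binom m{r+1}$.
\end{proof}

\begin{rem}
The first component that is not Cohen--Macaulay has $n=3$ and $i=j=2$. Its resolution is
$$
0\to R(-5)\to R(-4)^4\to R(-2)\oplus R(-3)^3\to R .
$$
For $n=4$ and $(i,j)=(2,3)$, the resolution is
$$
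0\to R(-10)\oplus R(-11)\to R(-9)^6\to R(-6)^3\oplus R(-7)\oplus R(-8)\to R .
$$
\end{rem}

\section{The orthogonal case}

Now let $\fg=\fso(n,\C)$ with $n\ge3$, realized as skew-symmetric matrices. Thus $A\in\fso(V)$, $w=-v^T$ and $z=0$. Write $m=2k+\epsilon$ with $\epsilon\in\{0,1\}$, and define monic polynomials $f$ and $g$ by
$$
\det(y-A)=y^\epsilon f(y^2),\qquad\det(y-x)=y^{1-\epsilon}g(y^2).
$$
For $0\le l\le k$, the variety $\fg(\ge l)$ of \cite{CEso} is the locus $\deg\gcd(f,g)\ge l$. We use two results from that paper. First, $\fg(\ge l)$ is irreducible unless $\epsilon=0$ and $l=k$, in which case it has two components \cite[Theorem 1.1]{CEso}. Second, $\C[\fg]$ is flat over $\C[\fg]^{SO(n)}\otimes\C[\fso(V)]^{SO(V)}$. This is deduced from work of Knop in \cite[Proposition 2.2]{CEso}.

Put $c_a=v^TA^{2a}v$. In this section, $H=(c_{a+b+\epsilon})_{0\le a,b<k}$, and $J_s$ is the ideal of its $s\times s$ minors. When $\epsilon=0$, the Lagrangian subspaces of $V$ form two families. Let $Y_\pm$ be the set of $x$ such that $v$ lies in an $A$-stable Lagrangian of the family $\pm$. It is a proper image of a vector bundle over that family, so it is closed and irreducible. We have $\Lambda^kV=\Lambda_+\oplus\Lambda_-$, where $\Lambda_\pm$ is spanned by the lines $\Lambda^kU$ with $U$ in the family $\pm$. Let $\theta_\pm$ be the components of $\theta=v\wedge Av\wedge\dots\wedge A^{k-1}v$.

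\begin{thm}\label{thm:so}
Let $r=k-l$.
\begin{enumerate}
\item The ideal of $\fg(\ge l)$ is $J_{r+1}$. It is prime unless $\epsilon=0$ and $l=k$. The ring $\C[\fg]/J_{r+1}$ is Cohen--Macaulay, and its $h$-th Betti number is $\binom k{h+r}\binom{h+r-1}r$ for $h\ge1$.
\item If $\epsilon=0$, the components of $\fg(\ge k)$ are $Y_+$ and $Y_-$. The prime ideal of $Y_\pm$ is generated by $c_0,\dots,c_{k-1}$ and the coordinates of $\theta_\mp$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $g(y)/f(y)=y^\epsilon(1+\sum_ac_ay^{-a-1})$. As in Lemma \ref{lem:rank}, it follows that the zero set of $J_{r+1}$ is $\fg(\ge l)$.

Let $\Gamma$ be the ring of $GL(k,\C)$-invariant polynomials of a $k\times k$ matrix $A'$, a vector $v'$ and a covector $w'$. It is the polynomial ring on the coefficients of the characteristic polynomial of $A'$ and the $w'A'^av'$ with $a<k$. Send these generators to the coefficients of $f$ and to the $c_{a+\epsilon}$. Since $A^\epsilon f(A^2)=0$, the function $w'A'^av'$ is sent to $c_{a+\epsilon}$ for every $a$.

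The resulting map $\Gamma\to\C[\fg]$ is flat. Indeed, given $f$, the coefficients of $g$ and the functions $c_0,\dots,c_{k-1+\epsilon}$ differ by a triangular change of variables. The tensor product of the two invariant rings is free of rank two over the polynomial ring on the coefficients of $f$ and $g$, the second generator being a Pfaffian. So the flatness result quoted above applies.

Apply Proposition \ref{prop:aux}(2) with $p=m=k$. All the $\Tor$ groups are then trivial representations. Taking invariants gives a minimal free resolution over $\Gamma$ of the quotient by the Hankel minors. It has length $l$ and the stated Betti numbers. The zero set of these minors in $\operatorname{Spec}\Gamma$ consists of the pairs $(f,\tilde g)$, with $f$ monic of degree $k$ and $\deg\tilde g<k$, that have a common factor of degree $l$. It is irreducible of codimension $l$, and $f$ has distinct nonzero roots at its general point. By flatness, the resolution pulls back to a minimal resolution of $\C[\fg]/J_{r+1}$, and this ring is Cohen--Macaulay. Moreover, $f$ has distinct nonzero roots at the generic point of each component.

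It suffices to check reducedness over this open set, and we may do so after a smooth base change that diagonalizes $A$. Let $u_a,u_a'$ be the coordinates of $v$ along dual eigenvectors with eigenvalues $\pm\lambda_a$. Then $c_{b+\epsilon}=2\sum_a\lambda_a^{2(b+\epsilon)}u_au'_a$. So $H$ is congruent, by an invertible Vandermonde matrix, to $\operatorname{diag}(2\lambda_a^{2\epsilon}u_au_a')$. Its minors generate a squarefree monomial ideal. This proves (1).

For (2), the $c_a$ all vanish exactly when $\C[A]v$ is isotropic. An $A$-stable isotropic subspace lies in an $A$-stable Lagrangian, so $\fg(\ge k)=Y_+\cup Y_-$. Clearly $\theta_-$ vanishes on $Y_+$.

Let $F$ vanish on $Y_+$. Let $W$ be the variety of triples $(A,U,v)$, where $U$ is an $A$-stable Lagrangian of the family $-$ and $v\in U$. On $W$, $\theta=\theta_-$ is a section of $\det U$, and its divisor is reduced by Lemma \ref{lem:kr}. At a zero of $\theta$, the vector $v$ lies in an $A$-stable hyperplane of $U$. The unique Lagrangian of the family $+$ containing this hyperplane is also $A$-stable, so $F$ vanishes there. Hence $F=\theta\varphi$ on $W$, with $\varphi\in H^0(W,\det U^*)$.

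The Koszul complex of the condition $v\in U$, twisted by $\det U^*$, has terms $\Lambda^{k-s}U^*$. Their weights lie in $\{0,1\}^k$ and satisfy \eqref{eq:broer}. The weight of $\det U^*$ is twice a half-spin weight. By Lemma \ref{lem:broer} for the spin group, $\varphi$ is a $\C[\fg]$-linear combination of products of traces $\tr(A^a|_U)$ with linear forms on $\Lambda_-$. Multiplying $\theta$ by $\tr(A^a|_U)$ is the same as letting $A^a$ act as a derivation on $\Lambda^kV$. So $F$ agrees on $Y_-$ with an element $F'$ of the ideal generated by the coordinates of $\theta_-$. Then $F-F'$ vanishes on $Y_+\cup Y_-$, and by (1) it lies in $J_1=(c_0,\dots,c_{k-1})$. The argument for $Y_-$ is the same.
\end{proof}

\end{document}
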